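\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{convention}{Convention}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Component Spines and Two-Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    The component spine of a permutation is a multigraph that governs the tangencies of the singular meanders realizing it. Belousov and Georgievskaia proved that this multigraph is always a cactus, by constructing a plane embedding and examining its faces. We give a shorter proof that uses only inclusions between intervals on a line: any two vertices of the spine are separated by an explicit cut with at most two edges. We then deduce the block factorization of the tangency polynomial by counting.
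\end{abstract}
\maketitle

\section{Introduction}
A meander is formed by a line and a simple curve that crosses it finitely many times. The order in which the curve visits the crossings is a permutation. The study of these permutations and of their number goes back to P.~Rosenstiehl~\cite{Ros84} and V.~Arnol'd~\cite{Arn88}. If the curve may also touch the line, the meander is called singular, and one permutation can have many realizations.

Yu.~Belousov and V.~Georgievskaia~\cite{BG26} describe these realizations by means of a multigraph $K_\pi$, the \emph{component spine} of the permutation $\pi$. Their main structural theorem~\cite[Theorem~3]{BG26} says that $K_\pi$ is a cactus for every $\pi$, realizable or not. Their proof, the only earlier one we know, is topological. They draw the arcs of $\pi$ as semicircles, pull the shared endpoints apart without changing interlacements, and turn the drawing into a plane graph with auxiliary edges. They then follow the unbounded face through contractions and deletions, and conclude by inspecting the faces of three paths with common ends. The purpose of this note is to replace all of the planar steps by one observation about intervals.

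\subsection*{The cactus theorem}
Section~\ref{sec:spine} contains the definitions, and Section~\ref{sec:cactus} contains the proof (Theorem~\ref{thm:cactus}). The edges of $K_\pi$ correspond to the points $1,\dots,n$, and its vertices are families of intervals with integer endpoints. Given two vertices, we show that the leftmost and rightmost endpoints of one of them cut it off from the other (Lemma~\ref{lem:cut}). Two cycles with a common edge would give a pair of vertices that no two edges can separate.

The ingredients have a history. Observation~\eqref{eq:dichotomy} below is a form of the classical nesting property of overlap components of a set family, which goes back to Fulkerson and Gross~\cite{FG65}; see also~\cite{KKV13}. Recognizing a cactus by the absence of three edge-disjoint paths with common ends is standard (see, for example,~\cite{CDM16}), and the passage from two cycles to three paths is the one step we share with~\cite{BG26}. Our contribution is to notice that the nesting property directly supplies the small cuts in $K_\pi$. Both ingredients are proved below, and no outside result is assumed.

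\subsection*{Tangency polynomials}
In Section~\ref{sec:polynomial} we recover the principal application of the cactus theorem, the block factorization~\cite[Theorem~5]{BG26} (Theorem~\ref{thm:factorization}). The description of realizations by colorings and the parity invariant of a cycle are taken from~\cite{BG26}, and we include their proofs. A comparison of two cardinalities then replaces the gluing of colorings along blocks. The enumerative results of~\cite{BG26} are not treated here.

\section{Interlacement graph and component spine}\label{sec:spine}
We use the objects of~\cite{BG26}, but regard an arc as an open interval instead of a pair of points.

\begin{definition}\label{def:arcs}
    Let $\pi\in S_n$, and put $\pi(0)=0$ and $\pi(n+1)=n+1$. For $0\leq i\leq n$, the \emph{arc} $A_i$ is the open real interval with endpoints $\pi(i)$ and $\pi(i+1)$. Two arcs \emph{interlace} if they intersect and neither contains the other. The \emph{interlacement graph} $G_\pi$ has the arcs as vertices and the interlacing pairs as edges.
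\end{definition}

\begin{remark}
    Two open intervals interlace exactly when they can be written as $(u,v)$ and $(u',v')$ with $u<u'<v<v'$, which is the condition used in~\cite{BG26}. Since $\pi(0),\dots,\pi(n+1)$ are distinct, the arcs are distinct as intervals. Each $k\in\{1,\dots,n\}$ is an endpoint of exactly two arcs, namely $A_{i-1}$ and $A_i$, where $k=\pi(i)$.
\end{remark}

\begin{convention}
    A \emph{component} always means a connected component of $G_\pi$, viewed as a set of arcs. A \emph{cycle} always means a simple cycle; loops and pairs of parallel edges count as cycles.
\end{convention}

\begin{definition}\label{def:spine}
    The \emph{component spine} $K_\pi$ is the multigraph with one vertex for each component and with edges $e_1,\dots,e_n$, where $e_k$ joins the components of the two arcs having $k$ as an endpoint. If these components coincide, $e_k$ is a loop.
\end{definition}

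\begin{example}\label{ex:spine}
    The permutation $\pi=(5,1,3,2,4)$ has three components: $P=\{A_0,A_1,A_5\}$, $Q=\{A_2,A_4\}$, and $R=\{A_3\}$; see Fig.~\ref{fig:spine}. The union of the arcs of $Q$ is the interval $(1,4)$, and its endpoints give the edges $e_1$ and $e_4$ that separate $Q$ from $P$.
\end{example}

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[x=0.8cm,y=0.4cm,font=\small,baseline=1.2cm]
        \fill[gray!15] (1,0) rectangle (4,6.6);
        \draw (-0.3,0) -- (6.3,0);
        \foreach \x in {0,...,6}{\node[below] at (\x,0) {$\x$};}
        \draw[very thick] (0,6) -- (5,6) node[right] {$A_0$};
        \draw[very thick] (1,5) -- (5,5) node[right] {$A_1$};
        \draw[very thick] (1,4) -- (3,4) node[right] {$A_2$};
        \draw[very thick] (2,3) -- (3,3) node[right] {$A_3$};
        \draw[very thick] (2,2) -- (4,2) node[right] {$A_4$};
        \draw[very thick] (4,1) -- (6,1) node[right] {$A_5$};
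    \end{tikzpicture}
    \hspace{1.2cm}
    \begin{tikzpicture}[font=\small,baseline=0cm,
        vertex/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
        \node[vertex] (P) at (0,0) {$P$};
        \node[vertex] (Q) at (2,0) {$Q$};
        \node[vertex] (R) at (4,0) {$R$};
        \draw (P) to[out=120,in=60,looseness=7] node[above] {$e_5$} (P);
        \draw (P) to[bend left] node[above] {$e_1$} (Q);
        \draw (P) to[bend right] node[below] {$e_4$} (Q);
        \draw (Q) to[bend left] node[above] {$e_3$} (R);
        \draw (Q) to[bend right] node[below] {$e_2$} (R);
    \end{tikzpicture}
    \caption{The arcs of $(5,1,3,2,4)$, with the interval $(1,4)$ shaded, and its component spine.}
    \label{fig:spine}
\end{figure}

\section{Two-edge cuts and cactus theorem}\label{sec:cactus}

\begin{lemma}\label{lem:cut}
    Any two distinct vertices of $K_\pi$ can be separated by deleting at most two edges.
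\end{lemma}

\begin{proof}
    Name the two components $C$ and $D$ so that $D$ contains an arc $L$ of maximal length in $C\cup D$. Since $C$ is connected and interlacing arcs intersect, the union of the arcs of $C$ is an interval $I=(a,b)$. Call an arc \emph{covered} if it is contained in some arc of $C$. The arcs of $C$ are covered, and $L$ is not.

    Let $Y$ be an uncovered arc. It neither interlaces nor lies in an arc of $C$, so each arc of $C$ is either contained in $Y$ or disjoint from $Y$. Intersecting arcs of $C$ fall under the same alternative, and $C$ is connected. Therefore
    \begin{equation}\label{eq:dichotomy}
        I\subseteq Y \qquad\text{or}\qquad I\cap Y=\varnothing.
    \end{equation}
    In both cases, $Y$ interlaces no subinterval of $I$ and has no endpoint in $I$.

    Covered arcs lie in $I$, so they interlace no uncovered arcs. Hence every component is either entirely covered, like $C$, or entirely uncovered, like $D$. If $e_k$ joins components of different kinds, then $k$ is an endpoint of a covered arc, so $a\leq k\leq b$, and of an uncovered arc, so $k\notin I$. Thus $k\in\{a,b\}$, and there are at most two such edges.
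\end{proof}

\begin{definition}
    A \emph{cactus} is a connected multigraph in which no two distinct cycles share an edge.
\end{definition}

\begin{theorem}[{\cite[Theorem~3]{BG26}}]\label{thm:cactus}
    For every permutation $\pi\in S_n$, the multigraph $K_\pi$ is a cactus.
\end{theorem}

\begin{proof}
    The walk $e_{\pi(1)},\dots,e_{\pi(n)}$ visits every vertex, so $K_\pi$ is connected. Suppose that distinct cycles $Z$ and $Z'$ share an edge. This edge is not a loop, so they share at least two vertices. Take an edge of $Z'$ outside $Z$ and extend it along $Z'$ in both directions up to the first vertices of $Z$. This gives a path that joins two distinct vertices of $Z$ and uses no edge of $Z$. The cycle $Z$ supplies two more paths between these vertices. The three paths are edge-disjoint, contrary to Lemma~\ref{lem:cut}.
\end{proof}

\begin{remark}
    The lemma also shows that the components form a noncrossing partition of the sequence $A_0,\dots,A_n$. Indeed, if the walk $e_{\pi(1)},\dots,e_{\pi(n)}$ visited distinct components in the order $C,D,C,D$, it would use three different edges of any cut separating them. For the general relation between noncrossing partitions and cactus quotients of a cycle, see Au and Male~\cite{AM20}.
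\end{remark}

\section{Tangency polynomial}\label{sec:polynomial}

\begin{definition}
    Let $\pi\in S_n$. For each arc $A_i$, placed on the horizontal axis, choose the upper or the lower semicircle with this diameter, taking the upper one for $A_0$. If the resulting curve $M$ is simple, it is a \emph{singular meander realizing} $\pi$, or a \emph{realization} of $\pi$. A permutation with at least one realization is \emph{s-meandric}.
\end{definition}

\begin{definition}
    A point $k\in\{1,\dots,n\}$ is a \emph{touch} of a realization $M$ if both semicircles ending at $k$ are on the same side of the axis. Let $\tau(M)$ be the set of edges $e_k$ for which $k$ is a touch. The \emph{tangency polynomial} is $T_\pi(x)=\sum_M x^{|\tau(M)|}$, where $M$ runs over the realizations of $\pi$.
\end{definition}

\begin{theorem}[{\cite[Theorem~5]{BG26}}]\label{thm:factorization}
    Let $\pi\in S_n$ be s-meandric. For each cycle $B$ of $K_\pi$, viewed as a set of edges, the parity $\eta_B\in\{0,1\}$ of $|\tau(M)\cap B|$ is the same for all realizations $M$. If $b$ is the number of bridges of $K_\pi$, then
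    \begin{equation}\label{eq:factorization}
        T_\pi(x)=(1+x)^b\prod_B\frac{(1+x)^{|B|}+(-1)^{\eta_B}(1-x)^{|B|}}{2}.
    \end{equation}
\end{theorem}

\begin{proof}
    Two of the semicircles meet off the axis exactly when they are on the same side and their diameters interlace. So realizations are the proper colorings of $G_\pi$ by the colors ``upper'' and ``lower'' in which $A_0$ is upper. From one such coloring, all the others arise by exchanging the colors on a set $U$ of components not containing $A_0$. Thus there are $2^{q-1}$ realizations, where $q$ is the number of components. The exchange alters $\tau(M)$ precisely on the edges between $U$ and its complement. A cycle has an even number of these, so $\eta_B$ is well defined.

    Call a set $F$ of edges \emph{admissible} if $|F\cap B|\equiv\eta_B\pmod 2$ for every cycle $B$. The map $\tau$ sends realizations to admissible sets. It is injective, since the touches determine the side of each semicircle from that of the previous one. Let $r$ be the number of cycles. By Theorem~\ref{thm:cactus} they are edge-disjoint, so there are $2^{n-r}$ admissible sets. For the same reason, removing one edge from each cycle leaves a spanning tree, whence $n-r=q-1$. Therefore $\tau$ is a bijection.

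    An admissible set consists of an arbitrary set of bridges and, independently for each cycle $B$, a subset of $B$ whose size has parity $\eta_B$. Summing $x^{|F|}$ over these choices gives~\eqref{eq:factorization}.
\end{proof}

\begin{example}
    The permutation of Example~\ref{ex:spine} has a realization with $A_0,A_1,A_2,A_3$ upper and $A_4,A_5$ lower. Its touches are $1,3,4,5$. The cycles $\{e_5\}$, $\{e_1,e_4\}$, and $\{e_2,e_3\}$ therefore have parities $1$, $0$, and $1$, and
    $$
    T_{(5,1,3,2,4)}(x)=x\cdot(1+x^2)\cdot 2x=2x^2+2x^4.
    $$
\end{example}

\begin{thebibliography}{CDM16}

\bibitem[AM20]{AM20}
B.~Au and C.~Male.
\newblock Rigid structures in the universal enveloping traffic space.
\newblock arXiv:2011.05472, 2020.

\bibitem[Arn88]{Arn88}
V.~I. Arnol'd.
\newblock A branched covering of $\mathbb{C}P^2\to S^4$, hyperbolicity and projectivity topology.
\newblock {\em Siberian Math. J.}, 29:717--726, 1988.

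\bibitem[BG26]{BG26}
Yu.~Belousov and V.~Georgievskaia.
\newblock S-meandric permutations and tangency polynomials.
\newblock arXiv:2609.30068, 2026.

\bibitem[CDM16]{CDM16}
G.~C\'ebron, A.~Dahlqvist, and C.~Male.
\newblock Traffic distributions and independence II: universal constructions for traffic spaces.
\newblock arXiv:1601.00168, 2016.

\bibitem[FG65]{FG65}
D.~R. Fulkerson and O.~A. Gross.
\newblock Incidence matrices and interval graphs.
\newblock {\em Pacific J. Math.}, 15(3):835--855, 1965.

\bibitem[KKV13]{KKV13}
J.~K\"obler, S.~Kuhnert, and O.~Verbitsky.
\newblock Circular-arc hypergraphs: rigidity via connectedness.
\newblock arXiv:1312.1172, 2013.

\bibitem[Ros84]{Ros84}
P.~Rosenstiehl.
\newblock Planar permutations defined by two intersecting Jordan curves.
\newblock In {\em Graph Theory and Combinatorics (Cambridge, 1983)}, pages 259--271. Academic Press, London, 1984.

\end{thebibliography}
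\end{document}
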